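\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\arabic{enumi})}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}

\begin{document}

\title[Volume minimizing under finite symmetry]
{All Lagrangian torus orbits in $\C^n$ and $\C P^n$ are Hamiltonian volume minimizing under finite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangian torus; Hamiltonian volume minimizing; isoperimetric inequality; Crofton formula; spectral invariant.}
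\subjclass[2020]{Primary 53D12; Secondary 53C65, 53D40}

\begin{abstract}
Oh conjectured that every product torus in $\C^n$ has the least volume in its Hamiltonian isotopy class. For $n\ge3$ this is false for almost all product tori, and likewise for almost all torus orbits in $\C P^n$. We prove that the conjecture becomes true, for every orbit and in every dimension, when the isotopy commutes with the sign changes of the coordinates. This follows from a sharp isoperimetric inequality for Lagrangian tori on which the sign changes act freely. The inequality also shows that the Clifford tori are the unique minimizers among all such tori in their full Hamiltonian isotopy classes. Without any symmetry assumption, we prove that the product of great circles in $(S^2)^n$ is Hamiltonian volume minimizing for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

Two simple closed curves in the plane are Hamiltonian isotopic exactly when they enclose the same area. The isoperimetric inequality
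\begin{equation}\label{eq:classical}
\mathrm{length}^2\ge 4\pi\cdot\mathrm{area}
\end{equation}
therefore says that a round circle is the shortest curve in its Hamiltonian isotopy class. The subject of this article is the extension of \eqref{eq:classical} to Lagrangian tori of higher dimension, which was proposed by Y.-G.~Oh \cite{Oh90,Oh93}.

Let $(M,\omega,J)$ be a K\"ahler manifold. Our Lagrangian submanifolds are always closed, connected and embedded, and $\vol$ denotes their Riemannian volume. We write $\Ham_c(M)$ for the group of time-one maps of compactly supported time-dependent Hamiltonians.

\begin{dfn}[\cite{Oh90,Oh93}]
A Lagrangian submanifold $L\subset M$ is {\it Hamiltonian volume minimizing} if $\vol(\phi(L))\ge\vol(L)$ for all $\phi\in\Ham_c(M)$.
\end{dfn}

For $\bb=(b_1,\dots,b_n)\in(\R_{>0})^n$ consider the {\it product torus}
$$
T(\bb)=\{z\in\C^n\mid \pi|z_j|^2=b_j,\ j=1,\dots,n\},
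$$
which satisfies $\vol(T(\bb))^2=(4\pi)^nb_1\cdots b_n$. Let $N(\bb)$ be the number of distinct entries of $\bb$. We regard $\C P^n$, with its Fubini--Study metric, as the quotient of the sphere $\{\pi|z|^2=1\}\subset\C^{n+1}$. Its Lagrangian torus orbits are the tori $T[\bb]:=T(\bb)/S^1$, where $\bb\in(\R_{>0})^{n+1}$ and $\sum b_j=1$. In both spaces, a torus with $N(\bb)=1$ is called a {\it Clifford torus}. All these tori are Hamiltonian stable \cite{Oh93,Ono07}, which led to the following

\begin{conj}[Oh \cite{Oh90,Oh93}, Ono \cite{Ono07}]\label{conj}
The tori $T(\bb)\subset\C^n$ and $T[\bb]\subset\C P^n$ are Hamiltonian volume minimizing.
\end{conj}

Viterbo \cite{Vit00} noticed that Chekanov's classification of product tori \cite{Ch96} yields a counterexample in $\C^3$. Iriyeh and Ono \cite{IO} then showed that $T(\bb)$ is Hamiltonian isotopic to a product torus of smaller volume whenever $N(\bb)\ge3$, and that the conjecture fails for almost all orbits in $\C P^n$ if $n\ge3$. They asked what happens for $N(\bb)\le2$ and for the Clifford torus in $\C P^n$.

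In the positive direction, Viterbo \cite{Vit00} and Goldstein \cite{Gol} obtained lower bounds for the volume in all dimensions, but these are smaller than the conjectured values; see also \cite{DE}. For the Clifford torus in $\C^2$, the sharp bound was proved by Anciaux \cite{Anc} for Hamiltonian minimal competitors and by Evans, Lotay and Schulze \cite{ELS} for competitors in the three-sphere; see also the recent work of Lee and Yeon \cite{LY}.

We prove the sharp bound in all dimensions, assuming only a finite symmetry. Let $M$ be $\C^n$ or a compact toric K\"ahler manifold. For $k\ge2$ put
$$
G_k:=\{t\in T^n\mid t^k=1\}\cong(\Z/k\Z)^n .
$$
Thus $G_2$ acts on $\C^n$ and on $\C P^n$ by changing the signs of the coordinates. The group $G_k$ acts freely precisely on the union $M^\circ$ of the principal $T^n$-orbits.

\begin{dfn}
A Lagrangian torus $L\subset M$ is {\it symmetric} if, for some $k\ge2$, the group $G_k$ preserves $L$ and acts freely on it. We denote by $\Ham_c^k(M)\subset\Ham_c(M)$ the subgroup of time-one maps of $G_k$-invariant Hamiltonians.
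\end{dfn}

In $\C^n$ and $\C P^n$ freeness is automatic if $k\ge3$ (see Section 4.1). A symmetric torus need not have a continuous symmetry, nor be a graph over an orbit, nor be close to one.

Put $\theta_j=\arg z_j$ and $\lambda_0=\frac12\sum|z_j|^2d\theta_j$. We shall see that for a symmetric torus $L\subset\C^n$ the classes $[d\theta_j]$ form a basis of $H^1(L;\R)$. Its {\it area vector} $\ba(L)=(a_1,\dots,a_n)$ is defined by
\begin{equation}\label{eq:areavector}
[\lambda_0|_L]=\sum_{j=1}^na_j\Big[\frac{d\theta_j}{2\pi}\Big].
\end{equation}
The numbers $a_j$ are positive, and $\ba(T(\bb))=\bb$. Our main result is the following generalization of \eqref{eq:classical}.

\begin{thm}\label{thm:main}
Every symmetric Lagrangian torus $L\subset\C^n$ with area vector $\ba$ satisfies
$$
\vol(L)^2\ge(4\pi)^n\,a_1\cdots a_n .
$$
Equality holds if and only if $L=T(\ba)$.
\end{thm}

\begin{cor}\label{cor:Cn}
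Let $n\ge1$ and $\bb\in(\R_{>0})^n$.
\begin{enumerate}
\item If $k\ge2$ and $\phi\in\Ham_c^k(\C^n)$, then $\vol(\phi(T(\bb)))\ge\vol(T(\bb))$, with equality only if $\phi(T(\bb))=T(\bb)$.
\item The torus $T(\bb)$ has the least volume among the symmetric tori of the form $\phi(T(\bb))$, $\phi\in\Ham_c(\C^n)$, if and only if $N(\bb)\le2$. In that case it is the only minimizer up to permutations of the coordinates.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:CPn}
Let $n\ge1$ and let $T[\bb]$ be a Lagrangian torus orbit in $\C P^n$.
\begin{enumerate}
\item If $k\ge2$ and $\phi\in\Ham_c^k(\C P^n)$, then $\vol(\phi(T[\bb]))\ge\vol(T[\bb])$, with equality only if $\phi(T[\bb])=T[\bb]$.
\item If $N(\bb)\le2$, then $T[\bb]$ has the least volume among the symmetric tori in its Hamiltonian isotopy class, and it is the only minimizer up to permutations of the coordinates. This applies in particular to the Clifford torus.
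\end{enumerate}
\end{cor}

In the statements (2) no symmetry is required of the isotopy. They answer both questions of \cite{IO} for symmetric competitors. One may compare this with Saint-Raymond's proof of Mahler's conjecture for convex bodies invariant under sign changes \cite{SR}. We do not settle these questions for arbitrary competitors.

For the Clifford torus of $(\C P^1)^n$, on the other hand, our method needs no symmetry.

\begin{thm}\label{thm:spheres}
Let $M$ be a product of $n$ round two-spheres of arbitrary radii. A product of great circles in $M$ is Hamiltonian volume minimizing. Every minimizer in its Hamiltonian isotopy class is a product of great circles.
\end{thm}

The minimizing property in $S^2\times S^2$ is the theorem of Iriyeh, Ono and Sakai \cite{IOS}. We know of no earlier example of a Hamiltonian volume minimizing torus of dimension greater than two in a Fano K\"ahler--Einstein manifold. Finally, a weaker form of Corollary \ref{cor:CPn} (1) holds for every toric K\"ahler metric.

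\begin{thm}\label{thm:toric}
Let $L_0$ be a Lagrangian torus orbit in a compact toric K\"ahler manifold $M$. There is $k_0$ such that $\vol(\phi(L_0))\ge\vol(L_0)$ for all $k\ge k_0$ and $\phi\in\Ham_c^k(M)$.
\end{thm}

The idea of combining a Crofton formula with Lagrangian intersection theory is due to Kleiner and Oh \cite{Oh90}. It was developed in \cite{Vit00,IOS,Gol} and, with the action filtration, by \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. Three ingredients make it sharp here. First, sharp Crofton estimates for curves remain sharp for products of curves, provided that they are evaluated on Lagrangian planes (Section 2). Secondly, spectral invariants give an intersection inequality with an exponential weight (Section 3). Thirdly, this weight allows us to use as test curves the geodesics of the Gaussian metric on $\C$, that is, the curves of Abresch and Langer \cite{AL}, after an angular compression which closes them up (Section 4). Theorem \ref{thm:toric} is proved in Section 5.

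\section{A determinant inequality and products of two-spheres}

Let $V\subset\C^n$ be a Lagrangian plane. An orthonormal basis of $V$ forms the columns of a unitary matrix $X+iY$, where $X$ and $Y$ are real. We put
$$
D(w)=\det\big(Y-\diag(w_1,\dots,w_n)X\big),\qquad w\in\C^n .
$$
For real $w$, the number $|D(w)|$ is the ratio of $|\bigwedge_j(dy_j-w_jdx_j)|$ to the volume element on $V$. We write $\E$ for expectation. In the next proof the variables of a stable polynomial are removed one at a time, as in Gurvits' proof of the van der Waerden inequality \cite{Gur}.

\begin{lem}\label{lem:det}
Let $u_1,\dots,u_n$ be independent real random variables such that
\begin{equation}\label{eq:hyp}
\E|u_j-t|\le\sqrt{1+t^2}\qquad\text{for all }t\in\R .
\end{equation}
Then $\E|D(u_1,\dots,u_n)|\le1$. If equality holds, then $V$ is a product of $n$ real lines, one in each factor of $\C^n$. If equality holds and \eqref{eq:hyp} is strict for all $j$ and $t$, then $X=0$.
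\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:lower}
\E|u_j-\zeta|<|i-\zeta|\qquad\text{if }\ \mathrm{Im}\,\zeta<0 .
\end{equation}
The function $q(\zeta)=\E|(u_j-\zeta)/(i-\zeta)|$ is continuous on the closed lower half-plane, tends to $1$ at infinity, and is at most $1$ on $\R$. In the open half-plane it is an average of moduli of non-constant holomorphic functions. Hence it satisfies the strict sub-mean value inequality and has no interior maximum. This proves \eqref{eq:lower}.

Next, $D(w)\ne0$ if all $\mathrm{Im}\,w_j>0$. Indeed, let $Yv=\diag(w)Xv$ with $v\in\C^n$. Since ${}^tXY$ is real symmetric, the number ${}^t\bar v\,{}^tXYv=\sum w_j|(Xv)_j|^2$ is real. Thus $Xv=0$, then $Yv=0$, and so $v=0$.

Fix all the variables but $w_j$ in the closed upper half-plane. Then $D=A+Bw_j$. By Hurwitz's theorem, either $B=0$ or the root $-A/B$ lies in the closed lower half-plane. By \eqref{eq:hyp} and \eqref{eq:lower} we get $\E|A+Bu_j|\le|A+Bi|$. Replacing the variables $u_j$ by $i$ one after another, we obtain
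$$
\E|D(u)|\le|D(i,\dots,i)|=|\det(X+iY)|=1 .
$$

Suppose that equality holds. Put $W=X+iY$ and $S=\overline WW^{-1}$. The matrix $S$ is unitary, $V=\{v\mid\bar v=Sv\}$, and $X(Y-iX)^{-1}=\frac i2(1+S)$. Hence
$$
D(i,\dots,w_j,\dots,i)=\tfrac12\,D(i,\dots,i)\big\{(1-S_{jj})-iw_j(1+S_{jj})\big\}.
$$
We may replace $u_j$ last, and this step has to be an equality. By \eqref{eq:lower}, either $S_{jj}=-1$ or the root $-i(1-S_{jj})/(1+S_{jj})$ is real. In both cases $|S_{jj}|=1$. Therefore $S$ is diagonal and $V$ is a product of lines. If \eqref{eq:hyp} is strict, a real root is excluded as well. Then $S=-1$, that is, $X=0$.
\end{proof}

The model for \eqref{eq:hyp} is $u=\eta\tan\varphi$, where $\eta=\pm1$ is a uniform sign and $\varphi\in(0,\pi/2)$ is independent of $\eta$ with density $\cos\varphi$. For this variable
\begin{equation}\label{eq:model}
\E|u-t|=\int_0^{\pi/2}\max\{|t|,\tan\varphi\}\cos\varphi\,d\varphi=\sqrt{1+t^2}.
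\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Let $R_1,\dots,R_n$ be the radii and let $L$ be Hamiltonian isotopic to a product of great circles. For unit vectors $\nu_1,\dots,\nu_n\in\R^3$ let $K_\nu$ be the product of the great circles orthogonal to them. For almost all $\nu$ it is transverse to $L$, and then
\begin{equation}\label{eq:AG}
\#(L\cap K_\nu)\ge2^n .
\end{equation}
This is the Arnold--Givental inequality; see \cite{Oh95} for equal radii and \cite{Fra,BSWX} in general.

A point $x=(x_1,\dots,x_n)\in L$ lies on $K_\nu$ if and only if each $\nu_j$ is tangent to the $j$-th sphere at $x_j$. Let $\varphi_j$ be the angle of $\nu_j$ in a local orthonormal frame. The area form of the sphere of the vectors $\nu_j$ pulls back to $\pm R_j^{-1}\langle dx_j,\nu_j\rangle\wedge(d\varphi_j+\beta_j)$, where $\beta_j$ is a one-form in $x_j$. Use the frames to identify $T_xM$ with $\C^n$, and let $X,Y,D$ correspond to $T_xL$. For uniformly distributed $\nu$, the area formula gives
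\begin{align*}
\E\,\#(L\cap K_\nu)
&=\frac1{\prod_j4\pi R_j}\int_L\int_{[0,2\pi]^n}\big|\det\big(\diag(\cos\varphi_j)Y-\diag(\sin\varphi_j)X\big)\big|\,d\varphi\,d\mathrm{vol}\\
&=\frac1{\prod_j\pi R_j}\int_L\E|D(u)|\,d\mathrm{vol},
\end{align*}
where the $u_j$ are independent copies of the variable in \eqref{eq:model}. Lemma \ref{lem:det} and \eqref{eq:AG} yield $\vol(L)\ge\prod_j2\pi R_j$.

Suppose that equality holds. Then almost every tangent plane of $L$, and by continuity every one, is a product of lines. The projections of $L$ to the factors have constant rank one, so $L$ is locally a Riemannian product of $n$ arcs. Its universal covering $\R^n\to L$ is therefore of the form $(\gamma_1(t_1),\dots,\gamma_n(t_n))$, and $L=C_1\times\dots\times C_n$ with $C_j=\gamma_j(\R)$. Each $C_j$ is a simple closed curve, because it is a fibre of the constant rank projection of $L$ to the other factors. By \eqref{eq:AG} the torus $L$ is not displaceable, so $C_j$ bisects the area of its sphere. The isoperimetric inequality on the sphere now shows that each $C_j$ is a great circle.
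\end{proof}

\section{A Crofton type inequality in $T^*T^n$}

In this section $T^n=(\R/2\pi\Z)^n$, and $(\theta,p)$ are the canonical coordinates of $T^*T^n$. A Lagrangian submanifold is {\it exact} if $\sum p_jd\theta_j$ restricts to an exact form on it. The group $G_k$ acts by translations of $\theta$, and we put $T^n_k=T^n/G_k$.

\subsection{A weighted intersection inequality}

We use the following known results.

\begin{thm}\label{thm:Floer}
Let $T$ be an $n$-dimensional torus and $L\subset T^*T$ an exact Lagrangian submanifold. Let $f$ be a primitive of the Liouville form on $L$.
\begin{enumerate}
\item The projection $\theta:L\to T$ is a homotopy equivalence, and the Maslov class of $L$ vanishes.
\item Let $g\in C^\infty(T)$ and suppose that the graph of $dg$ is transverse to $L$. The Floer complex $CF(g)$ over $\Z_2$, which is generated by the intersection points and filtered by the action $\mathcal A_g=f-g\circ\theta$, has homology of dimension $2^n$.
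\item For two such functions $g,g'$ and any $\delta>\|g-g'\|_{C^0}$, there is a quasi-isomorphism $CF(g)\to CF(g')$ which raises the filtration by at most $\delta$.
\end{enumerate}
\end{thm}

Statements (1) and (2) are due to Abouzaid and Kragh \cite{Abo,Kra,AK}, following \cite{FSS}; the reason for (2) is that $L$ is Floer-theoretically equivalent to the zero section. Statement (3) is the usual estimate for continuation maps \cite{Oh97,KS}.

For $g$ as in (2) and $1\le m\le2^n$, define spectral invariants in the manner of \cite{Vit92,Oh97} by
$$
c_m(g)=\inf\{t\mid H(CF^{\le t}(g))\to H(CF(g))\text{ has rank at least }m\}.
$$
By (3) we have $|c_m(g)-c_m(g')|\le\|g-g'\|_{C^0}$. The rank jumps at $t$ by at most the number of generators of action $t$. Hence there are {\it distinct} intersection points $x_1,\dots,x_{2^n}$ with $\mathcal A_g(x_m)=c_m(g)$.

\begin{pro}\label{pro:weighted}
Let $L\subset T^*T^n$ be a $G_k$-invariant exact Lagrangian submanifold and $g\in C^\infty(T^n)$ a $G_k$-invariant function. For $\alpha\in T^n_k$ let $K_\alpha$ be the graph of the differential of $g_\alpha=g(\,\cdot-\alpha)$. Suppose that $K_\alpha$ is transverse to $L$ for almost all $\alpha$. Then for every linear function $\ell$ on $\R^n$,
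$$
\int_{T^n_k}\sum_{x\in L\cap K_\alpha}e^{\ell(p(x))}\,d\alpha\ \ge\ (4\pi)^n .
$$
\end{pro}

\begin{proof}
Averaging a primitive over $G_k$, we see that $L/G_k$ is an exact Lagrangian submanifold of $T^*T^n_k$. We work in this quotient. The set $\Omega$ of transverse parameters is open and has full measure. The functions $c_m(\alpha):=c_m(g_\alpha)$ on $\Omega$ extend to Lipschitz functions on $T^n_k$.

Locally on $\Omega$, the intersection points are given by finitely many smooth maps $x(\alpha)$. We have $df=\sum p_jd\theta_j$ on $L$, and $p=dg_\alpha$ at an intersection point. Therefore
$$
\nabla_\alpha\big\{f(x(\alpha))-g\big(\theta(x(\alpha))-\alpha\big)\big\}=p(x(\alpha)).
$$
Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. So for almost every $\alpha$ there are distinct intersection points $x_1,\dots,x_{2^n}$ with $p(x_m)=\nabla c_m(\alpha)$. Each of them has $k^n$ preimages in $L\cap K_\alpha$. Since $\nabla c_m$ has mean zero on $T^n_k$, Jensen's inequality shows that the integral in question is at least
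$$
k^n\sum_{m=1}^{2^n}\int_{T^n_k}e^{\ell(\nabla c_m(\alpha))}d\alpha\ \ge\ k^n\,2^n\Big(\frac{2\pi}k\Big)^n=(4\pi)^n. \qedhere
$$
\end{proof}

\subsection{Families of test curves}

\begin{dfn}
A {\it test family of order $k$} is a smooth function $P_c(\theta)$ of $(c,\theta)\in(0,1)\times\R$ with the following properties.
\begin{enumerate}
\item Each $P_c$ is even, has period $2\pi/k$ and has mean zero.
\item $dP_c/d\theta>0$ on $(0,\pi/k)$.
\item The extreme values $P_c(0)$ and $P_c(\pi/k)$ have nowhere vanishing derivatives with respect to $c$.
\end{enumerate}
\end{dfn}

Given a test family, we denote by $\tau_c$ the inverse of $P_c|_{(0,\pi/k)}$ and put
$$
I(p)=\{c\mid P_c(0)<p<P_c(\pi/k)\}\qquad(p\in\R).
$$
The length $\rho(p)$ of the interval $I(p)$ is called the {\it weight}. If $\rho(p)>0$, the {\it slope} at $p$ is the random variable $\sigma(p)=\eta\,\tau_c'(p)$, where $c\in I(p)$ and $\eta\in\{\pm1\}$ are uniform and independent.

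\begin{pro}\label{pro:Crofton}
Let $P^1,\dots,P^n$ be test families of order $k$, with weights $\rho_j$ and independent slopes $\sigma_j$. Let $L\subset T^*T^n$ be a $G_k$-invariant exact Lagrangian submanifold and $\ell$ a linear function on $\R^n$. Then
\begin{equation}\label{eq:Crofton}
(2\pi)^n\le\int_Le^{\ell(p)}\prod_{j=1}^n\rho_j(p_j)\ \E\,\Big|\bigwedge_{j=1}^n\big(d\theta_j-\sigma_j(p_j)\,dp_j\big)\Big| ,
\end{equation}
where the integrand is zero wherever one of the weights vanishes.
\end{pro}

\begin{proof}
For $c\in(0,1)^n$ and $\alpha\in T^n_k$ put
$$
K_{c,\alpha}=\{p_j=P^j_{c_j}(\theta_j-\alpha_j),\ j=1,\dots,n\}.
$$
By (1), for fixed $c$ this is a family of graphs as in Proposition \ref{pro:weighted}. By (2) and (3), the derivatives of $P^j_{c_j}(\theta_j-\alpha_j)$ in $c_j$ and in $\alpha_j$ never vanish together. Sard's theorem then shows that $K_{c,\alpha}$ is transverse to $L$ for almost all $(c,\alpha)$. Hence
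\begin{equation}\label{eq:count}
\int_{(0,1)^n}\int_{T^n_k}\sum_{x\in L\cap K_{c,\alpha}}e^{\ell(p(x))}\,d\alpha\,dc\ \ge\ (4\pi)^n .
\end{equation}

Let $L_c\subset L$ be the open set where $c_j\in I_j(p_j)$ for all $j$. We claim that $L\cap K_{c,\alpha}\subset L_c$ for almost all $(c,\alpha)$. Let $x\in L\cap K_{c,\alpha}$, and let $J$ be the set of indices for which $p_j(x)$ is an extreme value of $P^j_{c_j}$. For $j\in J$, property (3) shows that $(c_j,\alpha_j)$ is one of two smooth functions of $x$. For $j\notin J$ we have $\alpha_j=\theta_j(x)\pm\tau^j_{c_j}(p_j(x))$. Thus $(c,\alpha)$ lies in the image of one of finitely many smooth maps defined on manifolds of dimension $2n-\#J$. These images are null sets if $J\neq\emptyset$, which proves the claim.

For $\eta\in\{\pm1\}^n$ define $\Phi_{c,\eta}:L_c\to T^n_k$ by
$$
\Phi_{c,\eta}=\big(\theta_j-\eta_j\tau^j_{c_j}(p_j)\big)_{j=1,\dots,n}.
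$$
A point $x\in L_c$ lies on $K_{c,\alpha}$ if and only if $\alpha=\Phi_{c,\eta}(x)$ for some $\eta$, and this $\eta$ is unique. By the area formula, the left-hand side of \eqref{eq:count} equals
$$
\int_{(0,1)^n}\sum_\eta\int_{L_c}e^{\ell(p)}\Big|\bigwedge_{j=1}^n\big(d\theta_j-\eta_j(\tau^j_{c_j})'(p_j)\,dp_j\big)\Big|\,dc .
$$
By Fubini's theorem this is $2^n$ times the right-hand side of \eqref{eq:Crofton}.
\end{proof}

\section{Lagrangian torus orbits in $\C^n$ and $\C P^n$}

\subsection{The area vector}

We first verify that for $k\ge3$ a $G_k$-invariant Lagrangian submanifold $L\subset\C^n$ lies in $(\C^\times)^n$. Suppose that $z_j=0$ at $x\in L$. Then $T_xL$ is invariant under multiplication of the $j$-th coordinate by $\zeta=e^{2\pi i/k}$. Being Lagrangian, it contains a vector $v$ with $v_j\ne0$. So it contains $(\zeta-1)v_j{\bf e}_j$ and $\zeta(\zeta-1)v_j{\bf e}_j$, which span a complex line. This is a contradiction. The statement for $\C P^n$ follows by passing to the preimage in the sphere.

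Let us call a Lagrangian torus $L\subset(\C^\times)^n$ {\it essential} if the classes $[d\theta_j]$ form a basis of $H^1(L;\R)$. Then \eqref{eq:areavector} defines $\ba=\ba(L)$. The coordinates
\begin{equation}\label{eq:coordinates}
\theta_j=\arg z_j,\qquad p_j=\frac{|z_j|^2}2-\frac{a_j}{2\pi}
\end{equation}
identify $(\C^\times)^n$ symplectically with an open subset of $T^*T^n$, in which $L$ is exact. By Theorem \ref{thm:Floer} (2), $L$ meets the zero section. Hence all $a_j$ are positive.

\begin{lem}
Every symmetric Lagrangian torus $L\subset\C^n$ is essential.
\end{lem}

\begin{proof}
The covering $L\to L/G_k$ is the pull-back of $T^n\to T^n_k$, and $L$ is connected. So the image of $\pi_1(L/G_k)$ in $\pi_1(T^n_k)\cong\Z^n$ maps onto $(\Z/k\Z)^n$, and hence has rank $n$. The same holds for the image of the finite index subgroup $\pi_1(L)$. Thus $H_1(L;\R)\to H_1(T^n;\R)$ is a surjection between spaces of dimension $n$.
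\end{proof}

\subsection{Compressed Abresch--Langer curves}

Put $\varrho(s)=s\,e^{(1-s^2)/2}$ for $s>0$. This function has positive derivative on $(0,1)$ and negative derivative on $(1,\infty)$. It tends to $0$ at both ends, and $\varrho(1)=1$. For $c\in(0,1)$ let $s_-(c)<1<s_+(c)$ be the solutions of $\varrho(s)=c$.

\begin{lem}\label{lem:AL}
For every $k\ge2$ there is a test family of order $k$ with the following property. For all $s>0$, its weight at $p=(s^2-1)/2$ is $\varrho(s)$, and the variable $u=s^2\sigma(p)$ satisfies
$$
\E|u-t|<\sqrt{1+t^2}\qquad\text{for all }t\in\R .
$$
\end{lem}

\begin{proof}
Fix $c\in(0,1)$ and let $h(\psi)$ be the solution of
$$
h''+h=\frac1h,\qquad h(0)=s_-(c),\quad h'(0)=0 .
$$
This is the equation for the support function of a self-shrinking plane curve. It has the first integral
\begin{equation}\label{eq:integral}
h'^2+h^2=1+2\log(h/c).
\end{equation}
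The potential $h^2-2\log h$ is strictly convex and proper. Hence $h$ is even and periodic and oscillates between $s_-(c)$ and $s_+(c)$. Let $\Theta=\Theta(c)$ be its half-period, so that $h'>0$ on $(0,\Theta)$. Since $h''(\Theta)\ne0$, the function $\Theta(c)$ is smooth.

We need the inequality $\Theta>\pi/2$ of Abresch and Langer \cite{AL}, and include a proof. The function $y=hh'$ vanishes at $0$ and $\Theta$ and satisfies $y''+4y=2y/h^2$. By Wirtinger's inequality,
$$
\frac{\pi^2}{\Theta^2}\int_0^\Theta y^2\,d\psi\le\int_0^\Theta y'^2\,d\psi=\int_0^\Theta\Big(4-\frac2{h^2}\Big)y^2\,d\psi<4\int_0^\Theta y^2\,d\psi .
$$
Therefore
\begin{equation}\label{eq:kappa}
\kappa(c):=\frac{\pi}{k\,\Theta(c)}<1 .
\end{equation}

The curve $(h+ih')e^{i\psi}$ has the polar coordinates $s=\sqrt{h^2+h'^2}$ and $\vartheta=\psi+\arctan(h'/h)$. The equation and \eqref{eq:integral} give
\begin{equation}\label{eq:polar}
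\vartheta'=\frac1{s^2},\qquad ss'=\frac{h'}h,\qquad h=\frac{c\,s}{\varrho(s)} .
\end{equation}
So we may regard $Q_c=(s^2-1)/2$ as a function of $\vartheta$. It is even and has period $2\Theta$. It has positive derivative on $(0,\Theta)$, where $s$ runs from $s_-(c)$ to $s_+(c)$. Its mean is zero, because $(s^2-1)\,d\vartheta=d(\psi-\vartheta)$ and $\psi-\vartheta$ is periodic. Consequently
$$
P_c(\theta):=Q_c\big(\theta/\kappa(c)\big)
$$
is a test family of order $k$, and $I(p)=(0,\varrho(s))$ at $p=(s^2-1)/2$. By \eqref{eq:polar},
$$
s^2\tau_c'(p)=\kappa(c)\,s\,\frac{d\vartheta}{ds}=\kappa(c)\,\frac h{h'}=\kappa(c)\,\frac c{\sqrt{\varrho(s)^2-c^2}} .
$$
Substitute $c=\varrho(s)\sin\varphi$. Then $\varphi\in(0,\pi/2)$ has density $\cos\varphi$, and $u=\eta\,\kappa(c)\tan\varphi$. By \eqref{eq:kappa} and \eqref{eq:model},
$$
\E|u-t|=\int_0^{\pi/2}\max\{|t|,\kappa(c)\tan\varphi\}\cos\varphi\,d\varphi<\sqrt{1+t^2}. \qedhere
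$$
\end{proof}

\subsection{Proof of the main theorem}

Let $L\subset(\C^\times)^n$ be a $G_k$-invariant Lagrangian torus with area vector $\ba$. Put
$$
R_j=\sqrt{a_j/\pi},\qquad r_j=|z_j|,\qquad s_j=r_j/R_j .
$$
In the coordinates \eqref{eq:coordinates} the torus $L$ is exact, and $p_j=R_j^2(s_j^2-1)/2$. We apply Proposition \ref{pro:Crofton} with $P^j=R_j^2P$, where $P$ is the family of Lemma \ref{lem:AL}, and with $\ell(p)=\sum_jp_j/R_j^2$. Then
$$
e^{\ell(p)}\prod_{j}\rho_j(p_j)=\prod_je^{(s_j^2-1)/2}\varrho(s_j)=\prod_j\frac{r_j}{R_j} .
$$
Since $dp_j=r_jdr_j$, we also have
$$
d\theta_j-\sigma_j\,dp_j=\frac1{r_j}\big(r_jd\theta_j-u_j\,dr_j\big),
$$
where $u_j=r_j^2\sigma_j$ is the variable $u$ of Lemma \ref{lem:AL} at $s=s_j$. The forms $dr_j+ir_jd\theta_j$ are a unitary coframe. Let $D_x$ be the polynomial of Section 2 for the plane $T_xL$ in this coframe. Then \eqref{eq:Crofton} and Lemma \ref{lem:det} give
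$$
(2\pi)^nR_1\cdots R_n\le\int_L\E|D_x(u)|\,d\mathrm{vol}(x)\le\vol(L).
$$
This is the inequality of Theorem \ref{thm:main}.

If equality holds, then $\E|D_x(u)|=1$ for almost all $x\in L$. The inequality in Lemma \ref{lem:AL} is strict, so Lemma \ref{lem:det} shows that all $dr_j$ vanish on $T_xL$ for these $x$. Hence the $r_j$ are constant on $L$. Thus $L$ is a product torus, namely $T(\ba)$. \qed

\subsection{Hamiltonian isotopies without symmetry}

As in \cite{Ch96,IO}, let $\underline{\ba}$ be the least entry of $\ba$, let $m(\ba)$ be its multiplicity, and let $\Gamma(\ba)\subset\R$ be the group generated by the differences $a_j-a_l$. Chekanov proved that these data are Hamiltonian invariants of a product torus. His method of versal deformations extends to essential tori.

\begin{pro}\label{pro:invariants}
If an essential torus $L$ with area vector $\ba$ is Hamiltonian isotopic in $\C^n$ to $T(\bb)$, then
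$$
(\underline{\ba},m(\ba),\Gamma(\ba))=(\underline{\bb},m(\bb),\Gamma(\bb)).
$$
\end{pro}

\begin{proof}
We first show that the displacement energy of any essential torus $L'$ with area vector $\ba'$ is
\begin{equation}\label{eq:energy}
e(L')=\min_ja'_j .
\end{equation}
Use the coordinates \eqref{eq:coordinates} for $\ba'$. The maps $p\mapsto tp$, $0<t\le1$, send $(\C^\times)^n$ into itself and move $L'$ through exact Lagrangian tori, hence by a Hamiltonian isotopy. For small $t$ the image lies in the cylinder $\{\pi|z_j|^2<a'_j+\varepsilon\}$. Thus $e(L')\le a_j'$ for every $j$. Conversely, by Chekanov's theorem \cite{Ch98}, $e(L')$ is at least the least area of a non-constant holomorphic disc with boundary on $L'$. By \eqref{eq:areavector} and the argument principle, such a disc has area $\sum d_ja'_j$, where $d_j\ge0$ is the number of zeros of $z_j$ on it. This proves \eqref{eq:energy}.

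Let $\phi(L)=T(\bb)$. Let $A$ be the matrix of $(\phi^{-1})^*:H^1(L;\R)\to H^1(T(\bb);\R)$ in the bases $[d\theta_j/2\pi]$. Since $\phi^*\lambda_0-\lambda_0$ is exact, $A\ba=\bb$. For small $\xi\in\R^n$, the graph of a suitable closed one-form in a Weinstein neighbourhood of $L$ is an essential torus $L_\xi$, $C^1$-close to $L$, with area vector $\ba+\xi$. Then $\phi(L_\xi)$ is essential with area vector $\bb+A\xi$. By \eqref{eq:energy},
$$
\min_j\,(\ba+\xi)_j=\min_j\,(\bb+A\xi)_j\qquad\text{for all small }\xi .
$$
Setting $\xi=0$ gives $\underline{\ba}=\underline{\bb}$. Counting the linear pieces of the two sides near $\xi=0$ gives $m(\ba)=m(\bb)$.

By Theorem \ref{thm:Floer} (1) we have $A\in GL(n,\Z)$. The Maslov class of $L$ in $\C^n$ is given by the phase of $(\bigwedge dz_j)^2$. Its Maslov class in $T^*T^n$ is given by the phase of $(\bigwedge dz_j/z_j)^2$, because $\bigwedge dz_j/z_j$ is real on the cotangent fibres. The latter class vanishes, so the former is $2\sum[d\theta_j/2\pi]$. The same holds for $T(\bb)$, and hence $A$ fixes ${\bf 1}=(1,\dots,1)$. Since
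$$
\Gamma(\ba)=\{\langle v,\ba\rangle\mid v\in\Z^n,\ \langle v,{\bf 1}\rangle=0\},
$$
it follows that $\Gamma(\ba)=\Gamma(A\ba)=\Gamma(\bb)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Cn}]
(1) The flow of a $G_k$-invariant Hamiltonian commutes with $G_k$, so it preserves the set $(\C^\times)^n$ on which $G_k$ acts freely. A Hamiltonian flow in $(\C^\times)^n$ keeps the form $\lambda_0-\sum b_jd\theta_j/2\pi$ exact on the moving torus. Therefore $\phi(T(\bb))$ is symmetric with area vector $\bb$, and Theorem \ref{thm:main} applies.

(2) If $N(\bb)\ge3$, the class of $T(\bb)$ contains a product torus of smaller volume by \cite[Section 2]{IO}, and product tori are symmetric. Let $N(\bb)\le2$, and let $L$ be a symmetric torus in the class with area vector $\ba$. If $N(\bb)=1$, Proposition \ref{pro:invariants} gives $\ba=\bb$. If the entries of $\bb$ are $\beta<\beta'$, it shows that exactly $m(\bb)$ entries of $\ba$ equal $\beta$, and that the others lie in $\beta+(\beta'-\beta)\Z_{>0}$. In both cases $\prod a_j\ge\prod b_j$, with equality only if $\ba$ is a permutation of $\bb$. We conclude by Theorem \ref{thm:main}.
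\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CPn}]
Let $L\subset\C P^n$ be a symmetric torus and $\tilde L$ its preimage in the sphere. The Hopf bundle is trivial over $\{z_0\ne0\}$, so $\tilde L$ is a symmetric Lagrangian torus in $\C^{n+1}$. All Hopf circles have length $2\sqrt\pi$, and hence $\vol(\tilde L)=2\sqrt\pi\,\vol(L)$.

A Hamiltonian $H_t$ on $\C P^n$ lifts to $\chi(|z|)H_t([z])$ on $\C^{n+1}$, where $\chi$ has compact support in $(0,\infty)$ and equals $1$ near the sphere. The lifted flow preserves the sphere and covers the flow of $H_t$. The lift is $G_k$-invariant if $H_t$ is. So both statements follow from Corollary \ref{cor:Cn} in $\C^{n+1}$.
\end{proof}

\section{The case of toric K\"ahler manifolds}

Let $M$ be a compact toric K\"ahler manifold and $L_0$ a principal orbit. By \cite{Abr} there are action-angle coordinates $(\theta,p)$ on $M^\circ$, with $L_0=\{p=0\}$, in which the metric is
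$$
{}^tdp\,\mathsf G(p)\,dp+{}^td\theta\,\mathsf G(p)^{-1}d\theta .
$$
Here $\mathsf G$ is the Hessian of the symplectic potential and is positive definite. The orbit over $p$ has volume $(2\pi)^nv(p)$, where $v=(\det\mathsf G)^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Let $\ell$ be the differential of $\log v$ at $0$. Choose $\delta,\varepsilon>0$ so small that the cube $Q=[-\varepsilon,\varepsilon]^n$ lies in the interior of the moment polytope and
\begin{equation}\label{eq:cube}
\mathsf G(p)\ge\delta\cdot\mathrm{Id},\qquad v(p)\ge v(0)\exp\Big(\ell(p)-\frac{|p|^2}{2\varepsilon^2}\Big)\qquad(p\in Q).
\end{equation}
Let $k\ge k_0:=\max\{2,2/(\varepsilon\delta)\}$ and $L=\phi(L_0)$ with $\phi\in\Ham_c^k(M)$. As in the proof of Corollary \ref{cor:Cn} (1), $L$ is a $G_k$-invariant exact Lagrangian submanifold of $M^\circ\subset T^*T^n$.

In every coordinate we use the test family $P_c(\theta)=-\varepsilon\sqrt c\,\cos k\theta$. Its weight vanishes for $|p_j|\ge\varepsilon$. For $|p_j|<\varepsilon$ the weight and the slope are
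$$
\rho_j=1-\frac{p_j^2}{\varepsilon^2},\qquad \sigma_j=\frac{\delta\,u_j}{\sqrt{\rho_j}},\quad\text{where }\ u_j=\frac{\eta_j}{k\varepsilon\delta\sqrt{\xi_j}}
$$
and $\xi_j$ is uniform in $(0,1)$. The variables $u_j$ satisfy \eqref{eq:hyp}. Indeed,
$$
\E|u_j-t|\le\int_0^1\max\Big\{|t|,\frac1{2\sqrt\xi}\Big\}d\xi ,
$$
and the integral equals $1$ if $|t|\le\frac12$ and $|t|+\frac1{4|t|}$ otherwise.

For real $A,B$, a uniform sign $\eta$ and $\gamma\ge1$ we have $\E|A+\gamma\eta B|\le\gamma\,\E|A+\eta B|$. We apply this in each variable with $\gamma=\rho_j^{-1/2}$, and then apply Lemma \ref{lem:det} in the coframe $\delta\,dp_j+i\,d\theta_j$. On Lagrangian planes we obtain
$$
\E\Big|\bigwedge_j(d\theta_j-\sigma_jdp_j)\Big|\le\prod_j\rho_j^{-1/2}\,\Big|\bigwedge_j(d\theta_j-i\delta\,dp_j)\Big| .
$$

We claim that the last factor is at most $v(p)^{-1}d\mathrm{vol}$. By continuity it suffices to consider planes $dp=B\,d\theta$, with $B$ symmetric. For these the claim is the inequality between the outer terms of
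$$
\det(1+\delta^2B^2)\le\det(1+\delta B\mathsf GB)=\det(1+\delta\,\mathsf G^{\frac12}B^2\mathsf G^{\frac12})\le\det(1+\mathsf G^{\frac12}B\mathsf GB\mathsf G^{\frac12}).
$$
Since $\prod_j\rho_j^{1/2}\le\exp(-|p|^2/2\varepsilon^2)$, Proposition \ref{pro:Crofton} and \eqref{eq:cube} yield
$$
(2\pi)^n\le\int_{L\cap\{p\in Q\}}\exp\Big(\ell(p)-\frac{|p|^2}{2\varepsilon^2}\Big)\frac{d\mathrm{vol}}{v(p)}\le\frac{\vol(L)}{v(0)} .
$$
This means that $\vol(L)\ge\vol(L_0)$.
\end{proof}

\section{Remaining open problems}

The questions of Oh and of Iriyeh and Ono for arbitrary competitors can now be put as follows.

\begin{prob}
Let $n\ge3$. Do Corollary \ref{cor:Cn} (2) and Corollary \ref{cor:CPn} (2) hold without the word ``symmetric''?
\end{prob}

Our argument does not extend to $k=1$, even for essential tori. In \eqref{eq:kappa} it would require $\Theta\ge\pi$, whereas $\Theta<\pi/\sqrt2$ by \cite{AL}. Moreover, small translations and unitary rotations of $T(\bb)$ are essential tori with the same volume and the same area vector. A proof for $k=1$ has to be sharp on all of them, and Lemma \ref{lem:det} is strict on a generic rotated torus.

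An intermediate case is that of tori which are invariant under the sign changes but meet a coordinate hyperplane. An example is the Clifford torus $\{|z_1+z_2|=|z_1-z_2|=1\}$.

\begin{prob}
Let $n\ge3$. Does the Clifford torus in $\C P^n$ have the least volume among all $G_2$-invariant tori in its Hamiltonian isotopy class, whether or not the action is free?
\end{prob}

\end{document}
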